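# Abelian varieties over finite fields in a fixed isogeny class: optimal degree bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two isogenous abelian varieties of dimension $g$ over $\mathbb F_q$ are linked by an isogeny of degree at most $C(g)\,q^{g^2/2}$, with $C(g)$ explicit. Over every finite field this bound is attained up to a constant depending only on $g$. In fixed characteristic we determine the optimal exponent for each Newton polygon. We also bound the degree of the smallest polarization, again with optimal exponent, and we prove two statements on endomorphism rings that Bergström, Karemaker and Marseglia observed by computation.

## 1. Introduction

Honda–Tate theory decides whether two abelian varieties over a finite field are isogenous, see [Tat66, Hon68]. It does not say how large an isogeny between them has to be. The isomorphism classes inside an isogeny class now have several descriptions by linear algebra, see [Del69, CS15, CS23, BKM, Ryb26]. In this article we determine how far apart these classes can lie. The answer is a finite field counterpart, with optimal exponent, of the isogeny theorem of Masser and Wüstholz.

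Let $k=\mathbb F_q$ with $q=p^a$. Abelian varieties and homomorphisms are defined over $k$ unless stated otherwise. Let $A$ have dimension $g\ge1$, $p$-rank $f$ and Frobenius endomorphism $\pi$. The *roots* of $A$ are the roots $\alpha_1,\dots,\alpha_{2g}$ of the characteristic polynomial of $\pi$, listed with multiplicity. After embedding $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$, they have slopes $\lambda_i=v_p(\alpha_i)/a$. Put
$$\rho=\frac12\sum_{i<j}|\lambda_i-\lambda_j|,\qquad \rho^+=\frac14\sum_{i<j}|\lambda_i+\lambda_j-1|,\qquad \varepsilon=g^2-2\rho .$$
These numbers depend only on the Newton polygon. They satisfy $0\le\varepsilon\le(g-f)^2$ and $\rho^+\le g(g-1)/4$. Finally, put
$$C(g)=2^{2g^2}g^{3g}.$$

### Main contribution

Our main result needs no assumption on the endomorphism algebra, the $p$-rank or the field.

**Theorem 5.3.** *If $A$ and $B$ are isogenous abelian varieties of dimension $g$ over $\mathbb F_q$, then there is an isogeny $A\to B$ of degree at most $C(g)\,q^{g^2/2}$.*

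So the whole isogeny class consists of quotients of any one member by subgroup schemes of order at most $C(g)q^{g^2/2}$. For non-ordinary classes over large fields the exponent drops.

**Theorem 4.6.** *In the same situation there is an isogeny $A\to B$ of degree at most $C(g)\,q^{\rho}p^{\varepsilon}$.*

The method also applies to polarizations. It makes quantitative the finiteness of the set of abelian varieties of given dimension over $k$, which is due to Zarhin [Zar77].

**Theorem 6.1.** *There is a constant $c(g)$ such that every abelian variety of dimension $g$ over $\mathbb F_q$ carries an ample line bundle $\mathcal L$ with $h^0(\mathcal L)\le c(g)\,q^{\rho^+}p^{3(g-f)^2}$.*

Bergström, Karemaker and Marseglia computed several thousand isogeny classes with commutative endomorphism algebra and $f<g-1$ over non-prime fields. They found that $\mathbb Z[\pi,q/\pi]$ was never an endomorphism ring, and that some endomorphism ring was always non-maximal at the local-local part [BKM, Observations 7.8]. Theorem 7.4 proves both statements, the first in a quantitative form.

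### Optimality of our results

Let $D(g,q)$ be the smallest integer that can replace the bound in Theorem 5.3. Together with Example 7.1, the theorem gives
$$\left\lfloor \frac{\sqrt q}{2g}\right\rfloor^{g^2}\le D(g,q)\le C(g)\,q^{g^2/2}\qquad\text{for all } g \text{ and } q .$$
Example 7.2 shows that, for every $p$ and every Newton polygon, the exponent $\rho$ in Theorem 4.6 cannot be lowered. Example 7.3 shows that Theorem 6.1 is sharp up to the constant for ordinary varieties. Hence $g(g-1)/4$ is the optimal exponent for $h^0(\mathcal L)$ in each fixed characteristic.

We do not claim that the powers of $p$ in Theorems 4.6 and 6.1 are optimal, nor that $\rho^+$ is optimal for non-ordinary polygons. Our isogenies are not required to respect polarizations.

### Comparison with previous results

In characteristic zero, isogenies and polarizations are bounded in [MW93] and [GR14, GR23]. Like Gaudron and Rémond, we apply geometry of numbers to lattices of homomorphisms.

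Over finite fields, the case $g=1$ follows from Minkowski's theorem; see [GL07] for supersingular curves. The same holds for two simple ordinary varieties that differ by an invertible ideal. Polarized isogenies of superspecial surfaces are bounded in [Pha26]. We know of no earlier sharp bound for arbitrary abelian varieties.

The closest general result is Milne's formula for $\operatorname{Ext}^1(A,B)$ in [Mil68]. It bounds the *product* of the covolumes of $\operatorname{Hom}(A,B)$ and $\operatorname{Hom}(B,A)$. We need to bound each factor, including when the Tate modules are not invertible ideals and the Dieudonné modules are arbitrary. We also need the short vector to be an isogeny, which Minkowski's theorem does not guarantee for non-simple varieties.

Several ingredients have known origins.

- The triangularization in Section 2 is familiar from the theory of affine Springer fibres [KL88].
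- Minimal $p$-divisible groups are due to Oort [Oor05], and minimal isogenies are studied in [Yu10]. Proposition 3.3 is essentially Viehmann's volume computation in [Vie08]; we include a short proof.
- The inequality behind Proposition 5.2 is suggested by the irreducibility of compactified Jacobians of planar curves [AIK77]. We prove it directly, since we need it in mixed characteristic.
- The first step in Section 6 adapts an argument of Macbeath [Mac52].

### Outline of the paper

Section 2 contains the linear algebra and the geometry of numbers. In Section 3 we pass to minimal abelian varieties, at a cost that does not depend on $a$. For these, the prime $p$ can be treated almost like any other prime. Section 4 proves Theorem 4.6, which implies Theorem 5.3 when $a\ge2$. Prime fields need a separate argument, given in Section 5. Section 6 treats polarizations, and Section 7 contains the examples and the applications to endomorphism rings.

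## 2. Lattices

In this section we prove a local estimate for the kernel of an operator on a lattice, and a variant of Minkowski's theorem that produces vectors with no zero component.

### 2.1. Lattices with an operator

Let $O$ be a discrete valuation ring with valuation $v$. The *size* of a module $\bigoplus_i O/(c_i)$ of finite length is $\sum_i v(c_i)$.

**Lemma 2.1.** *Let $D$ be an endomorphism of a free $O$-module $\Lambda$ of finite rank. Let $\Lambda_-\subseteq\Lambda_0$ be saturated $D$-stable submodules. Assume that $D$ is injective on $\Lambda_-$ and on $\Lambda/\Lambda_0$, and zero on $\Lambda_0/\Lambda_-$. Then $\ker D$ embeds in $\Lambda_0/\Lambda_-$ with cokernel of size at most $v(\det D|\Lambda_-)$.*

*Proof.* We have $\ker D\subseteq\Lambda_0$. The snake lemma gives an exact sequence $0\to\ker D\to\Lambda_0/\Lambda_-\to\Lambda_-/D\Lambda_-$. ∎

**Corollary 2.2.** *Let $T,T'$ be free $O$-modules with semisimple endomorphisms $u,u'$ that have the same characteristic polynomial $\prod_j(t-\theta_j)^{m_j}$, with distinct $\theta_j\in O$. Let $T_j$ be the intersection of $T$ with the sum of the first $j$ eigenspaces, put $\operatorname{gr}_jT=T_j/T_{j-1}$, and do the same for $T'$. Then*
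$$\{x\in\operatorname{Hom}(T,T'):u'x=xu\}\longrightarrow\bigoplus_j\operatorname{Hom}(\operatorname{gr}_jT,\operatorname{gr}_jT')$$
*is injective, with cokernel of size at most $\sum_{i<j}m_im_j\,v(\theta_i-\theta_j)$.*

*Proof.* Apply Lemma 2.1 to $\Lambda=\operatorname{Hom}(T,T')$ and $Dx=u'x-xu$. Take for $\Lambda_0$ the maps with $xT_j\subseteq T'_j$ for all $j$, and for $\Lambda_-$ those with $xT_j\subseteq T'_{j-1}$ for all $j$. ∎

### 2.2. Short vectors with no zero component

**Lemma 2.3.** *For $i=1,\dots,r$, let $H_i$ be a full lattice in a nonzero Euclidean space, and let $B_i(t)$ be the open ball of radius $t$ in that space. Let $\Lambda\subseteq\bigoplus_iH_i$ have finite index $N$. Then there are $t_1,\dots,t_r>0$ and $x=(x_i)\in\Lambda$ such that $0<\|x_i\|\le rt_i$ for all $i$, and*
$$\prod_{i=1}^r\max\left(1,\frac{\operatorname{vol}B_i(t_i/2)}{\operatorname{covol}H_i}\right)\le N .$$

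*Proof.* We construct a partition $S_1,\dots,S_s$ of $\{1,\dots,r\}$, the numbers $t_i$, and vectors $y^1,\dots,y^s\in\Lambda$.

Suppose that $t_i$ has been chosen for $i$ in the proper subset $S=S_1\cup\dots\cup S_{j-1}$. Consider the $y\in\Lambda$ that satisfy $\|y_i\|<t_i$ for $i\in S$ and have a nonzero component outside $S$. Such $y$ exist because $N$ is finite. Let $y^j$ be one for which $t=\max_{i\notin S}\|y_i\|$ is smallest. Put $S_j=\{i\notin S:y^j_i\ne0\}$, and put $t_i=t$ for $i\in S_j$.

The box $\prod_iB_i(t_i)$ contains no nonzero $y\in\Lambda$. Indeed, let $j$ be the largest index such that $y$ has a nonzero component in $S_j$. Then $y$ would contradict the minimality at step $j$.

By averaging, some translate of $B_i(t_i/2)$ contains at least $\max(1,\operatorname{vol}B_i(t_i/2)/\operatorname{covol}H_i)$ points of $H_i$. The points in the product of these translates are pairwise incongruent modulo $\Lambda$, since their differences lie in the box. This proves the inequality.

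Finally put $x=\sum_jc_jy^j$. The components of $x$ in $S_j$ involve only $c_j,\dots,c_s$, and each of them vanishes for at most one value of $c_j$. So we can choose $c_s,\dots,c_1$, in this order, with $0\le c_j\le|S_j|$ and all $x_i\neq0$. Since $\|y_i^j\|\le t_i$ for all $i,j$, we get $\|x_i\|\le rt_i$. ∎

## 3. Minimal abelian varieties

In this section we attach to a minimal Dieudonné module a lattice on which Frobenius, divided by a power of $p$, acts as an automorphism. We then bound the distance from any abelian variety to a minimal one.

### 3.1. The normalized lattice

Let $W=W(\bar k)$, with Frobenius $\sigma$. Let $M(A)$ be the contravariant Dieudonné module of $A_{\bar k}$.

For a slope $\lambda=d/h$ in lowest terms, let $M_\lambda$ be the $W$-module generated by elements $e_j$, $j\ge0$, with
$$e_{j+h}=pe_j,\qquad Fe_j=e_{j+d},\qquad Ve_j=e_{j+h-d}.$$
It is defined over $\mathbb F_p$. Its endomorphism ring is the maximal order $O_\lambda=\bigoplus_{j<h}\mathbb Z_{p^h}\Pi^j$ of a central division algebra over $\mathbb Q_p$, see [dJO00, §5]. Here $\Pi e_j=e_{j+1}$, and $c\in\mathbb Z_{p^h}$ multiplies $e_j$ by $\sigma^{jd'}(c)$, where $dd'\equiv1\bmod h$.

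**Definition 3.1.** A Dieudonné module is *minimal* if it is a direct sum of modules $M_\lambda$. An abelian variety $A$ is *minimal* if $M(A)$ is.

Let $h_i$ be the denominator of the slope $\lambda_i$ of $A$, and put
$$\operatorname{def}=\sum_{i=1}^{2g}\left(1-\frac1{h_i}\right),\qquad \delta=\frac{\varepsilon-\operatorname{def}}2 .$$
Let $\hat O$ be the valuation ring of a finite extension of $W[1/p]$ that contains the roots of $A$ and a root of $p$ of order $2\cdot(2g)!$. Normalize its valuation by $v(p)=1$.

The vector $\bar e_j=p^{-j/h}e_j$ depends only on $j$ modulo $h$. Let $L(M_\lambda)$ be the $\hat O$-span of these $h$ vectors. Taking direct sums defines a lattice $L(M)=\bigoplus_\lambda L_\lambda(M)$ for every minimal $M$. We write $L(A)$ for $L(M(A))$.

**Lemma 3.2.** *Let $A$ and $B$ be minimal.*

1. *The lattice $L(A)$ is well defined. It contains $M(A)\otimes\hat O$ with quotient of size $\operatorname{def}/2$.*
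2. *The map $\operatorname{Hom}(M(B),M(A))\otimes_{\mathbb Z_p}\hat O\to\bigoplus_\lambda\operatorname{Hom}(L_\lambda(B),L_\lambda(A))$ is injective. The $\lambda$-part of its cokernel is killed by $p^{1-1/h}$.*
3. *The operator $p^{-a\lambda}\pi$ is an automorphism of $L_\lambda(A)$.*
4. *If $A'\subseteq A$ is an abelian subvariety, then $A'$ and $A/A'$ are minimal, and $M(A)\to M(A')$ splits.*
5. *The dual $A^\vee$ is minimal, and $L_{1-\lambda}(A^\vee)=p^{-(1-1/h)}L_\lambda(A)^*$.*

*Proof.* In the basis $(\bar e_j)$, the ring $\mathbb Z_{p^h}\otimes\hat O$ consists of all diagonal matrices, and $\Pi$ is $p^{1/h}$ times a cyclic permutation matrix. This proves (2), and it shows that $L$ does not depend on the decomposition. Each summand $M_\lambda$ contributes $(h-1)/2$ to the size in (1).

Since $\pi$ is the linear extension of $F^a$ from the Dieudonné module over $k$, we have $\pi M(A)=F^aM(A)$. The module $F^aM_\lambda$ has the standard basis $(e_{j+ad})$, so $L(F^aM_\lambda)=p^{a\lambda}L(M_\lambda)$. This gives (3).

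Minimal modules of slope $\lambda$ are equivalent to free $O_\lambda$-modules of finite rank, and saturated submodules correspond to direct summands. This gives (4).

For (5), the vectors $e'_j=e^*_{h-1-j}$ form a standard basis of $M_\lambda^*\cong M_{1-\lambda}$, and $\bar e'_j=p^{-(1-1/h)}\bar e^{\,*}_{h-1-j}$. ∎

### 3.2. The distance to a minimal variety

**Proposition 3.3.** *For every $A$ there are minimal abelian varieties $A^-,A^+$ over $k$ and isogenies $A^-\to A\to A^+$, each of degree a power of $p$ that is at most $p^\delta$.*

*Proof.* By duality it suffices to construct $A^-$. Put $M=M(A)$. For each slope $\lambda$ choose a basis $(\phi_s)$ of the free $O_\lambda$-module $\operatorname{Hom}(M,M_\lambda)$. Together these maps embed $M$ with finite colength in a minimal module $M^\sharp$, with basis $(e_{s,j})$.

Inside $M[1/p]$, the module $M^\sharp$ consists of the $x$ with $\phi(x)\in M_\lambda$ for all $\lambda$ and all $\phi\in\operatorname{Hom}(M,M_\lambda)$. So it is stable under $\operatorname{Gal}(\bar k/k)$, and it defines an isogeny $A^-\to A$ over $k$. We must show that $M^\sharp/M$ has length at most $\delta$.

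For $x\in M$, let $c_s(x)\in\bar k$ be the coefficient of $e_{s,0}$ modulo $p$. For fixed $\lambda$, no nontrivial $\mathbb F_{p^h}$-linear combination of the $c_s$ vanishes on $M$. Otherwise the corresponding combination of the $\phi_s$ would be divisible by $\Pi$, which is impossible for a basis. Since $\bar k$ is infinite, we can therefore choose $x\in M$ such that, for each $\lambda$, the elements $c_s=c_s(x)$ of slope $\lambda$ are linearly independent over $\mathbb F_{p^h}$.

We compute the determinant of $x,Fx,\dots,F^{2g-1}x$ in the basis $(\bar e_{s,j})$ of $L(M^\sharp)$. The $\lambda$-component of $F^jx$ is $p^{j\lambda}$ times a vector of $L(M^\sharp)$ that reduces to
$$\sum_sc_s^{p^j}\,\bar e_{s,jd}$$
modulo the maximal ideal of $\hat O$. Use the Laplace expansion along the blocks of columns given by the slopes. A term that assigns the set of rows $J_\lambda$ to the slope $\lambda$ has valuation at least $\sum_\lambda\lambda\sum_{j\in J_\lambda}j$.

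This bound has a unique minimum, attained when the $J_\lambda$ are intervals and larger slopes come first. For that term the normalized minors reduce, up to sign, to products of Moore determinants $\det\big(c_s^{p^{j+ht}}\big)_{s,t}$. These are nonzero by the choice of $x$. So the determinant has valuation
$$\sum_{i<j}\min(\lambda_i,\lambda_j)=\frac{(2g-1)g}2-\rho .$$

Passing from $L(M^\sharp)$ to $M^\sharp$ lowers this valuation by $\operatorname{def}/2$. Applying $F^{-(g-1)}$ to all the vectors lowers it by $g(g-1)$. Replacing $F^{-j}x$ by $V^jx$ for $1\le j\le g-1$ raises it by $g(g-1)/2$. Hence the vectors
$$V^{g-1}x,\dots,Vx,\;x,\;Fx,\dots,F^gx$$
span a submodule of $M^\sharp$ of colength $g^2/2-\rho-\operatorname{def}/2=\delta$. They all lie in $M$. ∎

## 4. Isogenies of small degree

We filter $A$ and $B$ by abelian subvarieties with simple quotients. Two quantities then control the smallest isogeny: the discriminants of the Hom-groups of the quotients, and the index of the homomorphisms that can be glued. We bound both by products over the roots.

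For a prime $\ell$, including $\ell=p$, let $\mathcal H_\ell(A,B)$ be the $\mathbb Z_\ell$-module of homomorphisms $A[\ell^\infty]\to B[\ell^\infty]$ over $\bar k$. Frobenius acts on it by the semisimple automorphism $\gamma(x)=\pi_Bx\pi_A^{-1}$. Tate's theorem [Tat66, WM71] says that
$$\operatorname{Hom}(A,B)\otimes\mathbb Z_\ell=\mathcal H_\ell(A,B)^\gamma .$$

### 4.1. Products over the roots

Let $X,Y$ be abelian varieties. Let $\alpha$ run over the roots of $Y$ and $\beta$ over those of $X$, with multiplicity. Put
$$P(X,Y)=\prod_{\alpha\ne\beta}\left(1-\frac\alpha\beta\right)\in\mathbb Q^\times,\qquad\rho(X,Y)=\frac12\sum_{\alpha,\beta}|\lambda(\alpha)-\lambda(\beta)| .$$
Then $\rho(X,X)=2\rho(X)$ and $\rho(X\times Y)=\rho(X)+\rho(Y)+\rho(X,Y)$. Let $P^=(X,Y)$ be the subproduct over the pairs of equal slope.

**Lemma 4.1.** *Write $P=P(X,Y)$ and $P^==P^=(X,Y)$. Then $v_p(P)=v_p(P^=)-a\rho(X,Y)$, and hence*
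$$p^{v_p(P^=)}\prod_{\ell\ne p}\ell^{v_\ell(P)}=|P|\,q^{\rho(X,Y)} .$$
*Each factor of $P$ has complex absolute value at most $2$.*

*Proof.* A pair of different slopes contributes $a\min(0,\lambda(\alpha)-\lambda(\beta))$ to $v_p(P)$. Both Newton polygons are symmetric under $\lambda\mapsto1-\lambda$, so these contributions add up to $-a\rho(X,Y)$. The last claim holds because $|\alpha|=|\beta|=\sqrt q$. ∎

### 4.2. The discriminant of a Hom-group

Let $X,Y$ be isogenous of dimension $g$, and suppose that all roots have the same multiplicity $m$. This holds if $X$ is simple, and it holds with $m=1$ if $\operatorname{End}^0(X)$ is commutative. The algebra $\operatorname{End}^0(X)\otimes\overline{\mathbb Q}$ is a product of $2g/m$ matrix algebras of size $m$. Write $\operatorname{Tr}$ for the trace of an endomorphism on a Tate module.

**Definition 4.2.** Let $(y_i)$ be a basis of $\operatorname{Hom}(X,Y)$ and let $x\colon X\to Y$ be a quasi-isogeny. Put
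$$\mathcal D(X,Y)=\left|\deg(x)^{2m}\det\big(\operatorname{Tr}(x^{-1}y_i\,x^{-1}y_j)\big)\right| .$$

Left multiplication by $e$ on $\operatorname{End}^0(X)$ has determinant $\deg(e)^m$. So the expression between the bars does not depend on $x$, even if $x$ has coefficients in an extension of $\mathbb Q$.

**Proposition 4.3.** *Write $\mathcal D=\mathcal D(X,Y)$.*

1. *For $\ell\ne p$ we have $v_\ell(\mathcal D)\le v_\ell(P(X,X))$.*
2. *If $X$ and $Y$ are minimal, then $v_p(\mathcal D)\le v_p(P^=(X,X))+2m\operatorname{def}$.*
3. *If $q=p$, then $v_p(\mathcal D)\le\sum_{\alpha_i\ne\alpha_j}v_p(\alpha_i-\alpha_j)$, the sum being over ordered pairs.*

*In particular, if $X$ and $Y$ are minimal, then $\mathcal D^{1/2m}\le2^{g(2g-1)}q^{\rho}p^{\operatorname{def}}$.*

*Proof.* For (1), let $O$ be the valuation ring of a finite extension of $\mathbb Q_\ell$ containing the roots. Apply Corollary 2.2 to $T=T_\ell X\otimes O$ and $T'=T_\ell Y\otimes O$. It embeds $\operatorname{Hom}(X,Y)\otimes O$ in $H^\natural=\bigoplus_j\operatorname{Hom}(\operatorname{gr}_jT,\operatorname{gr}_jT')$.

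Evaluate Definition 4.2 at an element $x\in H^\natural$ that is an isomorphism on each graded piece. Then $\deg(x)$ is a unit, and the form $\operatorname{Tr}(x^{-1}y\,x^{-1}y')$ is unimodular on $H^\natural$. So $v_\ell(\mathcal D)$ is twice the size of the cokernel. This is at most $\sum_{\alpha_i\neq\alpha_j}v(\alpha_i-\alpha_j)=v_\ell(P(X,X))$.

The same argument with the Dieudonné modules over $\mathbb F_p$, on which $F=\pi$, proves (3).

For (2), apply Corollary 2.2 for each $\lambda$ to $L_\lambda(Y)$ and $L_\lambda(X)$, with the operator $p^{-a\lambda}\pi$. By Lemma 3.2(1), the degree is still the determinant on these lattices, up to a unit.

The only change is that $\operatorname{Hom}(X,Y)\otimes\hat O$ may be smaller than the module of equivariant maps. If $\lambda$ occurs $n_\lambda$ times, then the $\lambda$-part of that module has rank $mn_\lambda$. By Lemma 3.2(2), the quotient has size at most $\sum_\lambda mn_\lambda(1-1/h)=m\operatorname{def}$. This proves (2).

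The last assertion follows from (1), (2) and Lemma 4.1. ∎

### 4.3. Gluing along a flag

Let $A$ and $B$ be isogenous. Choose abelian subvarieties $0=A_0\subset\dots\subset A_r=A$ with simple quotients $X_i=A_i/A_{i-1}$. Let $B_i$ be the image of $A_i$ under a fixed isogeny, and put $Y_i=B_i/B_{i-1}$. Write $g_i=\dim X_i$, and let $m_i$ be the multiplicity of the roots of $X_i$.

A homomorphism $x$ with $x(A_i)\subseteq B_i$ for all $i$ induces an element $(x_i)$ of $\bigoplus_i\operatorname{Hom}(X_i,Y_i)$. These elements form a subgroup $\Lambda$. By Poincaré reducibility it has finite index, which we call $N$. If all $x_i$ are nonzero, then $x$ is an isogeny of degree $\prod_i\deg x_i$.

**Proposition 4.4.** *There is an isogeny $A\to B$ of degree at most*
$$2^gg^{3g}\,N\prod_i\mathcal D(X_i,Y_i)^{1/2m_i}.$$

*Proof.* Put $H_i=\operatorname{Hom}(X_i,Y_i)$ and $\mathcal D_i=\mathcal D(X_i,Y_i)$. Choose $z_i\in H_i\otimes\mathbb R$ of degree $1$, and a Rosati involution $\dagger$ for $X_i$. For $y=z_ie$ put
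$$\|y\|^2=\operatorname{Tr}(ee^\dagger)/2g_i .$$
The inequality of arithmetic and geometric means gives $\deg y\le\|y\|^{2g_i}$.

Use the measure attached to the form $\operatorname{Tr}(ee^\dagger)$. Since $\dagger$ has determinant $\pm1$, the covolume of $H_i$ is $\mathcal D_i^{1/2}$. The space has dimension $2g_im_i$, so $B_i(t/2)$ contains an open cube of side $t/\sqrt{m_i}$. As $\max(1,w^m)\ge w$ for $w>0$, we get
$$\max\left(1,\frac{\operatorname{vol}B_i(t/2)}{\operatorname{covol}H_i}\right)\ge\frac{t^{2g_i}}{m_i^{g_i}\,\mathcal D_i^{1/2m_i}} .$$
Lemma 2.3 now gives an element of $\Lambda$ with no zero component and
$$\prod_i\deg x_i\le r^{2g}\prod_it_i^{2g_i}\le r^{2g}N\prod_im_i^{g_i}\mathcal D_i^{1/2m_i}.$$
Finally, $r\le g$ and $m_i\le2g$. ∎

**Proposition 4.5.** *If $A$ and $B$ are minimal, then $N\le\prod_{i<j}2^{4g_ig_j}q^{\rho(X_j,Y_i)}$.*

*Proof.* Fix a prime $\ell$. Let $\mathcal H_0\subseteq\mathcal H_\ell(A,B)$ consist of the maps that respect the flags. Let $\mathcal H_-\subseteq\mathcal H_0$ consist of those that induce zero on every $X_i$.

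The flags of $\ell$-divisible groups split over $\bar k$; for $\ell=p$ this is Lemma 3.2(4). Hence $\mathcal H_0/\mathcal H_-=\bigoplus_i\mathcal H_\ell(X_i,Y_i)$. By Tate's theorem and the snake lemma, the $\ell$-part of $(\bigoplus_iH_i)/\Lambda$ embeds in the torsion subgroup of $\mathcal H_-/(\gamma-1)\mathcal H_-$.

Let $\mathcal H'$ be the saturation of $(\gamma-1)\mathcal H_-$ in $\mathcal H_-$. The torsion subgroup is a quotient of $\mathcal H'/(\gamma-1)\mathcal H'$. Since $\gamma$ is semisimple, we obtain
$$v_\ell(N)\le\sum_{\theta\ne1}v_\ell(1-\theta),$$
where $\theta$ runs over the eigenvalues of $\gamma$ on $\mathcal H_-$.

For $\ell\ne p$ these eigenvalues are the quotients $\alpha/\beta$, with $\alpha$ a root of $Y_i$, $\beta$ a root of $X_j$, and $i<j$. For $\ell=p$, only the pairs of equal slope occur, by Lemma 3.2(2). Now apply Lemma 4.1. ∎

**Theorem 4.6.** *If $A$ and $B$ are isogenous of dimension $g$ over $\mathbb F_q$, then there is an isogeny $A\to B$ of degree at most $C(g)\,q^{\rho}p^{\varepsilon}$.*

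*Proof.* Suppose first that $A$ and $B$ are minimal. Then so are all $X_i$ and $Y_i$. We combine Propositions 4.3, 4.4 and 4.5. The exponents of $q$ add up to $\rho$, and those of $p$ add up to $\operatorname{def}$. The exponent of $2$ is
$$g+\sum_{i<j}4g_ig_j+\sum_ig_i(2g_i-1)=2g^2 .$$
So there is an isogeny of degree at most $C(g)q^\rho p^{\operatorname{def}}$.

In general, use a composition $A\to A^+\to B^-\to B$. By Proposition 3.3 the outer maps contribute at most $p^{2\delta}$, and $2\delta+\operatorname{def}=\varepsilon$. ∎

## 5. Prime fields

If $a\ge2$, then $q^\rho p^\varepsilon\le q^{g^2/2}$. If $a=1$, the passage to minimal varieties costs too much. We use instead that $\mathbb Z[\pi,p/\pi]$ defines a curve on the regular surface $xy=p$.

### 5.1. Curves on a regular surface

We write $\operatorname{lg}$ for length. The *order* of a nonzero element of a regular local ring is the exponent of the largest power of the maximal ideal containing it.

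**Lemma 5.1.** *Let $S$ be a regular local ring of dimension two. Let $\Psi$ be an $s\times s$ matrix over $S$ with determinant $\psi\ne0$. Let $Z$ be a module of finite length with $\psi Z=0$. Then $\operatorname{lg}\ker(\Psi|Z^s)\ge\operatorname{lg}Z$.*

*Proof.* Put $J=\operatorname{coker}\Psi$. The kernel and cokernel of $\Psi$ on $Z^s$ have the same length. So the claim is that $\operatorname{lg}(J\otimes Z)\ge\operatorname{lg}Z$, and it depends only on $J$ and $Z$.

We argue by induction on the order $r$ of $\psi$, for all rings $S$ at once. If $r=0$, then $Z=0$. If $r=1$, then $J\cong S/(\psi)$ and $J\otimes Z=Z$. Let $r\ge2$. After a flat local extension that preserves lengths and orders, we may assume that $S$ is complete with algebraically closed residue field.

*Case 1: $\psi$ is reducible.* Write $\psi=\psi_1\psi_2$ with $\psi_2$ prime. The module $J$ has a quotient $J_2$ that is torsion-free of rank one over $S/(\psi_2)$. Let $J_1$ be the kernel.

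Both $J_1$ and $J_2$ are torsion $S$-modules of depth one, so they have presentations by square matrices $\Psi_1,\Psi_2$, of sizes $s_1,s_2$. Localizing at the primes of height one shows that their determinants are $\psi_1,\psi_2$ up to units. We may therefore take
$$\Psi=\begin{pmatrix}\Psi_1&*\\0&\Psi_2\end{pmatrix}.$$

Let $Z'\subseteq Z$ be the kernel of $\psi_2$. Then $Z''=Z/Z'$ is killed by $\psi_1$. Put $U=\{u\in Z^{s_1}:\Psi_1u\in(Z')^{s_1}\}$. The induction hypothesis for $\Psi_1$ and $Z''$ gives
$$\operatorname{lg}U\ge s_1\operatorname{lg}Z'+\operatorname{lg}Z'' .$$
The matrix $\Psi$ maps $U\oplus(Z')^{s_2}$ into $(Z')^{s_1}\oplus\Psi_2\big((Z')^{s_2}\big)$. By the induction hypothesis for $\Psi_2$ and $Z'$, this target has length at most $(s_1+s_2-1)\operatorname{lg}Z'$. So the kernel has length at least $\operatorname{lg}Z'+\operatorname{lg}Z''=\operatorname{lg}Z$.

*Case 2: $\psi$ is irreducible.* The normalization $O$ of $S/(\psi)$ is a complete discrete valuation ring with the same residue field. Let $\varpi$ be a uniformizer. Since $S/(\psi)$ has multiplicity $r$, there are regular parameters $x,y$ of $S$ with $xO=\varpi^rO$. In particular $\operatorname{lg}S/(\psi,x)=r$.

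The map $S[[T]]\to O$ with $T\mapsto\varpi$ is surjective. So there is a unit $u\in S[[T]]$ with $x=\varpi^ru(\varpi)$. Put
$$S'=S[[T]]/(x-T^ru).$$
This ring is regular with parameters $T,y$. By Weierstrass preparation it is free of rank $r$ over $S$, so base change to $S'$ multiplies all lengths by $r$.

We have $S'/(T)=S/(x)$, so $\psi$ has order at most $r$ in $S'$, and hence exactly $r$. The surjection $S'\to O$ kills $\psi$, and its kernel is generated by an element of order one. So $\psi$ is reducible in $S'$, and Case 1 applies. ∎

### 5.2. The uniform bound

Suppose that $\operatorname{End}^0(X)$ is commutative, and put $R=\mathbb Z[\pi,q/\pi]$. Real roots have even multiplicity, so $X$ has none. The elements $1,\pi,\dots,\pi^g,\,q/\pi,\dots,(q/\pi)^{g-1}$ form a basis of $R$. A Vandermonde computation gives
$$|\operatorname{disc}R|=q^{g^2}\,|P(X,X)| .\tag{5.1}$$

**Proposition 5.2.** *If $X,Y$ are simple and isogenous of dimension $g$ over $\mathbb F_p$, then $\mathcal D(X,Y)^{1/2m}\le2^{g(2g-1)}p^{g^2/2}$.*

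*Proof.* By [Wat69, Theorem 6.1], either $\pi^2=p$ or $E=\operatorname{End}^0(X)$ is a field. In the first case $g=m=2$, and Proposition 4.3(1) and (3) give $\mathcal D\le(4p)^4$, which suffices. In the second case $m=1$, and by (5.1) it is enough to prove $v_\ell(\mathcal D)\le v_\ell(\operatorname{disc}R)$ for all $\ell$.

The Tate modules of $X$ and $Y$, or their Dieudonné modules over $\mathbb F_p$ if $\ell=p$, are fractional $R_\ell$-ideals. In a suitable order we call them $I$ and $J$, so that $\operatorname{Hom}(X,Y)\otimes\mathbb Z_\ell=(J:I)$. After scaling we may assume $I\subseteq R_\ell$. Using generalized indices, Definition 4.2 with $x=1$ gives
$$v_\ell(\mathcal D)=v_\ell(\operatorname{disc}R)+2v_\ell[J:I]-2v_\ell[(J:I):R_\ell].$$
So we have to show that $[(J:I):J]\ge[R_\ell:I]$.

We may complete at a maximal ideal of $R$. Then $R=S/(\psi)$, where $S$ is a completion of the regular two-dimensional ring $\mathbb Z[x,y]/(xy-p)$. The module $J$ has depth one and has rank one on each branch of $\psi$. It therefore has a resolution $0\to S^s\xrightarrow{\Psi}S^s\to J\to0$ with $\det\Psi=\psi$, up to a unit.

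Put $Z=\operatorname{Ext}^2_S(R/I,S)$. This module is killed by $\psi$ and has the same length as $R/I$. We have
$$(J:I)/J\cong\operatorname{Ext}^1_S(R/I,J)\cong\ker(\Psi|Z^s),$$
and Lemma 5.1 gives the inequality. ∎

**Theorem 5.3.** *If $A$ and $B$ are isogenous of dimension $g$ over $\mathbb F_q$, then there is an isogeny $A\to B$ of degree at most $C(g)\,q^{g^2/2}$.*

*Proof.* For $a\ge2$ this follows from Theorem 4.6. Let $q=p$, and use the notation of Subsection 4.3.

By [Mil68, Theorem 3], the group $\operatorname{Ext}^1(X,Y)$ is finite for all abelian varieties $X,Y$ over $k$, and its order divides the integer $q^{\dim X\dim Y}|P(X,Y)|$. A pair of homomorphisms $A_1\to B_1$ and $A/A_1\to B/B_1$ comes from a homomorphism $A\to B$ exactly when the two resulting classes in $\operatorname{Ext}^1(A/A_1,B_1)$ agree. Induction on $r$ gives
$$N\le\prod_{i<j}2^{4g_ig_j}q^{g_ig_j}.$$
Insert this and Proposition 5.2 into Proposition 4.4. The exponent of $2$ is again $2g^2$, and the exponent of $q$ is $\sum_{i<j}g_ig_j+\sum_ig_i^2/2=g^2/2$. ∎

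## 6. Polarizations of small degree

We now replace homomorphisms by alternating forms. Convexity of the ample cone takes the place of Lemma 2.3.

**Theorem 6.1.** *There is a constant $c(g)$ such that every abelian variety $A$ of dimension $g$ over $\mathbb F_q$ carries an ample line bundle $\mathcal L$ with $h^0(\mathcal L)\le c(g)\,q^{\rho^+}p^{3(g-f)^2}$.*

*Proof.* Pulling back along $A\to A^+$ multiplies $h^0$ by at most $p^\delta\le p^{(g-f)^2/2}$. So it suffices to treat minimal $A$, with the exponent $2(g-f)^2$ in place of $3(g-f)^2$. Below, $c_1,c_2,\dots$ are positive constants that depend only on $g$.

Let $S$ be the lattice of symmetric homomorphisms $A\to A^\vee$. Its rank is at most $g(2g-1)$. Let $x\in S$ be a polarization of smallest degree $\chi^2$. Since $k$ is finite, $x$ comes from a line bundle $\mathcal L$ over $k$, and $h^0(\mathcal L)=\chi$. Let $\Delta$ be the Gram determinant on $S$ of the form
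$$Q(y,y')=\tfrac12\operatorname{Tr}(x^{-1}y\,x^{-1}y').$$

*Step 1: a lower bound for $\Delta$.* For $y\in S$, the eigenvalues $\mu_i$ of $x^{-1}y$ are real, and $y$ is a polarization exactly when they are all positive [Mum70, §21]. Suppose that $y\ne0$ and $Q(y,y)<1/2$. Then all $|\mu_i|<1$, so $x+y$ and $x-y$ are polarizations. Moreover
$$\deg(x+y)\deg(x-y)=\deg(x)^2\prod_i(1-\mu_i^2)<\deg(x)^2 ,$$
which contradicts the choice of $x$. Minkowski's theorem therefore gives $\Delta\ge c_1$.

*Step 2: the local lattices.* For $\ell\ne p$, let $O$ be the valuation ring of a finite extension of $\mathbb Q_\ell$ containing the roots and $\sqrt q$. Put $T=T_\ell A\otimes O$ and $u=\pi/\sqrt q$. Let $\Lambda$ be the module of alternating forms on $T$, and put $\gamma y=y(u\,\cdot,u\,\cdot)$. By Tate's theorem, $S\otimes O=\Lambda^\gamma$.

For $\ell=p$, put $O=\hat O$ and
$$T=\bigoplus_\lambda T_\lambda,\qquad T_\lambda=p^{-(1-1/h)/2}L_\lambda(A)^* .$$
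Let $u$ act on $T_\lambda$ as the transpose of $p^{-a\lambda}\pi$. Let $\Lambda$ consist of the alternating forms that pair each $T_\lambda$ only with $T_{1-\lambda}$, and define $\gamma$ as before.

By Lemma 3.2(2) and (5), we then have $S\otimes O\subseteq\Lambda^\gamma$. The quotient is killed by $p$, and the slopes $0$ and $1$ do not contribute to it. So its size is at most $\binom{2(g-f)}2\le2(g-f)^2$.

In both cases, the Pfaffian of $x$ on $T$ has valuation $v_\ell(\chi)$. The eigenvalues of $\gamma$ on $\Lambda$ are the units $\alpha_i\alpha_j/q$ with $i<j$. For $\ell=p$ only the pairs with $\lambda_i+\lambda_j=1$ occur. Let $e_\ell$ be the sum of $v_\ell(1-\theta)$ over the eigenvalues $\theta\ne1$.

*Step 3: the local estimate.* Give each root an integer weight such that $w(q/\alpha)=-w(\alpha)$ and distinct non-real roots have distinct nonzero weights. The real roots then have weight $0$. Filter $T$ by the saturated submodules $T_{\le j}$ spanned by the eigenvectors of weight at most $j$.

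On $\operatorname{gr}_0T$ we have $u^2=1$. If $\ell$ is odd, then $\operatorname{gr}_0T$ is the direct sum of its two eigenlattices. If $\ell=2$, we arrange this by replacing $T$ with $2T+T''$, where $T''\subseteq T_{\le0}$ is the inverse image of that direct sum. This enlarges $\Lambda^\gamma$ by a size bounded in terms of $g$, and it does not decrease the valuation of the Pfaffian.

A form has components indexed by pairs of roots $\{\alpha,\beta\}$, and we give such a component the weight $w(\alpha)+w(\beta)$. Let $\Lambda_0$ consist of the forms whose components of negative weight vanish. Let $\Lambda_-\subseteq\Lambda_0$ consist of those whose components with $\alpha\beta=q$ vanish as well.

Apply Lemma 2.1 with $D=\gamma-1$. The involution $\alpha\mapsto q/\alpha$ exchanges positive and negative weights and inverts the eigenvalues of $\gamma$. The only eigenvalue other than $1$ in weight $0$ is $-1$. Hence $\Lambda^\gamma$ embeds in $\Lambda^\natural=\Lambda_0/\Lambda_-$ with cokernel of size at most $e_\ell/2+c_2v_\ell(2)$.

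The lattice $\Lambda^\natural$ is a $Q$-orthogonal sum of blocks of two kinds.

- A pair of non-real roots $\{\alpha,q/\alpha\}$ of multiplicity $m$ gives the block of all $m\times m$ matrices. If $x_\alpha$ is the component of $x$, then $Q$ has Gram determinant $\pm\det(x_\alpha)^{-2m}$ on this block.
- A real root of multiplicity $m$, necessarily even, gives the block of alternating $m\times m$ matrices. There the Gram determinant is $\pm\operatorname{Pf}(x_\alpha)^{-2(m-1)}$.

All $x_\alpha$ are integral, and the product of these determinants and Pfaffians of the $x_\alpha$ is the Pfaffian of $x$, up to sign. So the Gram determinant of $Q$ on $\Lambda^\natural$ has valuation at most $-2v_\ell(\chi)$. Altogether,
$$v_\ell(\Delta\chi^2)\le e_\ell+c_3v_\ell(2)+4(g-f)^2v_\ell(p).$$

*Step 4: the product formula.* Let $P^+\in\mathbb Q^\times$ be the product of the factors $1-\alpha_i\alpha_j/q$ over all $i<j$ with $\alpha_i\alpha_j\ne q$. Then $|P^+|\le2^{g(2g-1)}$ and $e_\ell=v_\ell(P^+)$ for $\ell\ne p$. As in Lemma 4.1, we have $e_p=v_p(P^+)+2a\rho^+$. Multiplying over all primes gives
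$$c_1\chi^2\le\Delta\chi^2\le c_4\,q^{2\rho^+}p^{4(g-f)^2},$$
which proves the theorem. ∎

## 7. Examples and applications

### 7.1. Optimality

**Example 7.1.** We show that $D(g,q)\ge b^{g^2}$, where $b=\lfloor\sqrt q/2g\rfloor$. We may assume $b\ge1$.

There are $2g$ integers $t$ with $0\le t<2gb$ and $t\equiv q+1\bmod b$. At least $g$ of them are prime to $p$; call $g$ of those $t_1,\dots,t_g$. Let $\pi_i$ be a root of $x^2-t_ix+q$. Put $\pi=(\pi_i)$, $R=\mathbb Z[\pi,q/\pi]$ and $R'=\prod_i\mathbb Z[\pi_i]$.

With $\tau=(t_i)\in\mathbb Z^g$ we have $R=\mathbb Z[\tau]\oplus\mathbb Z[\tau]\pi$. Therefore
$$[R':R]=\prod_{i<j}(t_i-t_j)^2\ge b^{g(g-1)}.$$
Since $b$ divides $1-t_i+q$, the group $I_i=b\mathbb Z+(\pi_i-1)\mathbb Z$ is an ideal of index $b$ in $\mathbb Z[\pi_i]$. A nonzero element of $I_i$ is either a multiple of $b$ or has imaginary part at least $\sqrt{3q}/2$ in absolute value. In both cases its norm is at least $b^2$.

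By Deligne's equivalence [Del69], the $R$-ideals $R$ and $I=\bigoplus_iI_i$ correspond to isogenous ordinary varieties $A$ and $B$. An isogeny $A\to B$ is an element $x\in I$ with no zero component. Its degree is
$$[I:xR]=b^{-g}\,\operatorname{Nm}(x)\,[R':R]\ge b^{g^2}.$$

**Example 7.2.** Fix $p$ and a symmetric Newton polygon. We show that there are a constant $c>0$ and infinitely many powers $q$ of $p$ with the following property: some isogenous $A,B$ over $\mathbb F_q$ with this polygon admit no isogeny $A\to B$ of degree less than $cq^\rho$. For the supersingular polygon $\rho=0$, and for $g=1$ the ordinary polygon is covered by Example 7.1. So assume that $g\ge2$ and that the polygon is not supersingular.

We start, in the manner of [LO74], from a suitable CM field $E$ of degree $2g$. By weak approximation we can arrange two conditions.

- The field $E$ has no proper CM subfield. For this, let its real subfield have Galois group $S_g$, and let $E$ have both split and inert places above some prime that splits completely in the real subfield.
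- The algebra $E\otimes\mathbb Q_p$ has one unramified factor of degree $h$ for each simple constituent of slope $d/h$. Complex conjugation acts nontrivially on each factor of slope $1/2$, and exchanges the other factors in pairs of slopes $\lambda$ and $1-\lambda$.

For a suitable power $q_0$ of $p$, there is a Weil $q_0$-number $\pi\in E$ with these slopes. No power of $\pi$ is totally real, so every power generates $E$. By Honda–Tate theory and [Wat69], there is a variety $B$ over $\mathbb F_{q_0}$ with the given polygon, Frobenius $\pi$ and $\operatorname{End}(B)=\mathcal O_E$.

Put $q=q_0^n$, and regard $B$ over $\mathbb F_q$. Choose $A$ isogenous to $B$ with $T_\ell A\cong\mathbb Z_\ell[\pi^n]$ for all $\ell\ne p$. The degree of any isogeny $A\to B$ is divisible by the prime-to-$p$ part of $[\mathcal O_E:\mathbb Z[\pi^n]]$. Write $P_n=P(B,B)$ and $P_n^==P^=(B,B)$, computed over $\mathbb F_q$. By Lemma 4.1, the square of the degree is at least
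$$\frac{|P_n|\,q^{2\rho}}{p^{v_p(P_n^=)}\,|\operatorname{disc}E|}.$$

The factors of $P_n$ are $1-\theta^n$, for finitely many fixed $\theta$ that are not roots of unity. For $n$ prime to $p$, the valuation $v_p(P^=_n)$ is bounded. By simultaneous approximation, there are infinitely many $n\equiv1\bmod p$ such that every $\theta^n$ is close to $\theta$ in $\mathbb C$. For these $n$, the number $|P_n|$ is bounded away from zero.

**Example 7.3.** Let $q$ be large in terms of $g$. Choose a prime $\ell$ between $\sqrt q/4g$ and $\sqrt q/2g$ that does not divide $q(q-1)$. Choose $t_1,\dots,t_g$ as in Example 7.1, with $\ell$ in place of $b$.

Modulo $\ell$, the polynomial $x^2-t_ix+q$ has the distinct roots $1$ and $q$. Let $\alpha_i\in\mathbb Z_\ell$ be its root congruent to $1$. The isogeny class contains a variety $A$ with $T_\ell A=T_1\oplus T_2$, where
$$T_1=\mathbb Z_\ell[x]\Big/\prod_i(x-\alpha_i),\qquad T_2=\bigoplus_i\mathbb Z_\ell[x]/(x-q/\alpha_i),$$
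and Frobenius acts as $x$.

Both summands are isotropic for the pairing attached to an ample line bundle $\mathcal L$. So the $\ell$-part of $h^0(\mathcal L)$ is the index of an equivariant embedding $T_1\to T_2^*(1)$. The source is cyclic, and the target is a direct sum of eigenlines. The index is therefore divisible by $\prod_{i<j}(\alpha_i-\alpha_j)$, and
$$h^0(\mathcal L)\ge\ell^{g(g-1)/2}\ge(4g)^{-g(g-1)/2}\,q^{g(g-1)/4}.$$

### 7.2. Endomorphism rings

Consider a non-ordinary isogeny class with commutative endomorphism algebra. Put $R=\mathbb Z[\pi,q/\pi]$ and $\mathfrak p=(p,\pi,q/\pi)$. The local-local part $M'$ of the Dieudonné module over $k$ of a member $A$ is a fractional ideal of $W(k)\otimes R_{\mathfrak p}$. The ring $\operatorname{End}(A)_{\mathfrak p}$ consists of the elements of $R_{\mathfrak p}[1/p]$ that preserve $M'$. See [BKM, §4] for these facts.

**Theorem 7.4.**

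1. *If $a\ge2$, then $\operatorname{End}(A)_{\mathfrak p}\ne R_{\mathfrak p}$ for every $A$ in the class. Moreover,*
$$v_p[\operatorname{End}(A):R]\ge(a-2)\,\varepsilon/2 .$$
2. *If $f<g-1$, then $\operatorname{End}(A)_{\mathfrak p}$ is not maximal for some $A$ in the class.*

*Proof.* (1) Composition with $A\to A^+$ and $A^-\to A$ embeds $\operatorname{Hom}(A^+,A^-)$ in $\operatorname{End}(A)$. The quasi-isogeny $x$ that corresponds to the identity has $v_p(\deg x)\ge-2\delta$. Write $P^==P^=(A,A)$. Proposition 4.3(2) gives
$$v_p(\operatorname{disc}\operatorname{End}(A))\le v_p(P^=)+2\operatorname{def}+4\delta=v_p(P^=)+2\varepsilon .$$
By (5.1) and Lemma 4.1 we have $v_p(\operatorname{disc}R)=v_p(P^=)+a\varepsilon$. This proves the inequality.

Now suppose that $\operatorname{End}(A)_{\mathfrak p}=R_{\mathfrak p}$. The order $R$ is a complete intersection, since it is monogenic over $\mathbb Z[\pi+q/\pi]$. So $\mathcal R=W(k)\otimes R_{\mathfrak p}$ is a local Gorenstein ring with maximal ideal $\mathfrak p\mathcal R$.

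Every order strictly containing $\mathcal R$ therefore contains $(\mathcal R:\mathfrak p\mathcal R)=W(k)\otimes(R_{\mathfrak p}:\mathfrak p)$. By assumption, $(R_{\mathfrak p}:\mathfrak p)$ does not preserve $M'$. Hence the multiplicator ring of $M'$ is $\mathcal R$. As $\mathcal R$ is Gorenstein, $M'$ is principal, and $\dim_kM'/\mathfrak pM'=1$.

Put $M_1=FM'+VM'$ and $M_2=FM_1+VM_1$. Since $F$ and $V$ are topologically nilpotent, $M'\supsetneq M_1\supsetneq M_2$. For $a\ge2$ we have
$$\mathfrak pM'=pM'+F^aM'+V^aM'\subseteq M_2 ,$$
a contradiction.

(2) Let $A$ be minimal. Its local-local part has height at least $4$ and a symmetric Newton polygon. So it has at least two simple summands over $\bar k$, and $U=M'/(FM'+VM')$ has dimension at least $2$ over $k$.

Suppose that every member of the class has the maximal order $\mathcal O'$ as endomorphism ring at $\mathfrak p$. The inverse image in $M'$ of any hyperplane of $U$ belongs to a member of the class, so it is stable under $\mathcal O'$. Hence $\mathcal O'$ acts on $U$ by scalars in $k$.

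On the other hand, $W(k)\otimes\mathcal O'$ is a product of discrete valuation rings, so $M'$ is cyclic over it. It follows that $\dim_kU\le1$, a contradiction. ∎

## References

[AIK77] A. Altman, A. Iarrobino and S. Kleiman, *Irreducibility of the compactified Jacobian*, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1–12.

[BKM] J. Bergström, V. Karemaker and S. Marseglia, *Abelian varieties over finite fields with commutative endomorphism algebra: theory and algorithms*, arXiv:2409.08865.

[CS15] T. Centeleghe and J. Stix, *Categories of abelian varieties over finite fields, I*, Algebra Number Theory **9** (2015), 225–265.

[CS23] T. Centeleghe and J. Stix, *Categories of abelian varieties over finite fields II*, Israel J. Math. **257** (2023), 103–170.

[Del69] P. Deligne, *Variétés abéliennes ordinaires sur un corps fini*, Invent. Math. **8** (1969), 238–243.

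[dJO00] A. J. de Jong and F. Oort, *Purity of the stratification by Newton polygons*, J. Amer. Math. Soc. **13** (2000), 209–241.

[GL07] E. Goren and K. Lauter, *Class invariants for quartic CM fields*, Ann. Inst. Fourier **57** (2007), 457–480.

[GR14] É. Gaudron and G. Rémond, *Polarisations et isogénies*, Duke Math. J. **163** (2014), 2057–2108.

[GR23] É. Gaudron and G. Rémond, *Nouveaux théorèmes d'isogénies*, Mém. Soc. Math. Fr. **176** (2023).

[Hon68] T. Honda, *Isogeny classes of abelian varieties over finite fields*, J. Math. Soc. Japan **20** (1968), 83–95.

[KL88] D. Kazhdan and G. Lusztig, *Fixed point varieties on affine flag manifolds*, Israel J. Math. **62** (1988), 129–168.

[LO74] H. W. Lenstra and F. Oort, *Simple abelian varieties having a prescribed formal isogeny type*, J. Pure Appl. Algebra **4** (1974), 47–53.

[Mac52] A. M. Macbeath, *A theorem on non-homogeneous lattices*, Ann. of Math. **56** (1952), 269–293.

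[Mil68] J. S. Milne, *Extensions of abelian varieties defined over a finite field*, Invent. Math. **5** (1968), 63–84.

[Mum70] D. Mumford, *Abelian varieties*, Oxford University Press, 1970.

[MW93] D. Masser and G. Wüstholz, *Isogeny estimates for abelian varieties, and finiteness theorems*, Ann. of Math. **137** (1993), 459–472.

[Oor05] F. Oort, *Minimal $p$-divisible groups*, Ann. of Math. **161** (2005), 1021–1036.

[Pha26] L. L. Pham, *A uniform bound for the minimal degree of an isogeny between principally polarized superspecial abelian surfaces*, arXiv:2610.12080.

[Ryb26] S. Rybakov, *Twisted Deligne modules and abelian varieties over finite fields*, arXiv:2608.16668.

[Tat66] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. **2** (1966), 134–144.

[Vie08] E. Viehmann, *Moduli spaces of $p$-divisible groups*, J. Algebraic Geom. **17** (2008), 341–374.

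[Wat69] W. Waterhouse, *Abelian varieties over finite fields*, Ann. Sci. École Norm. Sup. (4) **2** (1969), 521–560.

[WM71] W. Waterhouse and J. S. Milne, *Abelian varieties over finite fields*, Proc. Sympos. Pure Math. **20**, Amer. Math. Soc., 1971, 53–64.

[Yu10] C.-F. Yu, *On finiteness of endomorphism rings of abelian varieties*, Math. Res. Lett. **17** (2010), 357–370.

[Zar77] Yu. G. Zarhin, *Endomorphisms of abelian varieties and points of finite order in characteristic $p$*, Mat. Zametki **21** (1977), 737–744.
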